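\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newcommand\E{\mathcal E}
\newcommand\C{\mathbb C}
\newcommand\F{\mathcal F}
\newcommand\adj{\operatorname{adj}}
\newcommand\gr{\operatorname{gr}}

\title[Conservation laws in three or more variables]
{Conservation Laws of Nonlinear Systems in Three or More Independent Variables Have Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider determined systems of PDEs of any order in at least three independent variables, whose symbol satisfies a generic nondegeneracy condition. It is proved that one local conservation law of sufficiently high order forces such a system to be linearizable by a contact or point transformation. The threshold depends only on the order of the system and on the numbers of variables. The same holds for scalar evolution equations with a squarefree spatial symbol. No variational structure, translation invariance or analyticity is assumed.

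It is also proved that, within these classes, the image of a linear system under a differential substitution is again linearizable. Thus neither the Korteweg--de Vries equation nor the Burgers equation has a nondegenerate multidimensional analogue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

In this paper we show that a nondegenerate system of PDEs in three or more independent variables cannot have local conservation laws of arbitrarily high order, unless it is a linear system written in other coordinates.

A local conservation law is a current, built from the unknown functions and finitely many of their derivatives, whose divergence vanishes on all solutions. For a determined system it is encoded by its characteristic, which solves the adjoint of the linearized system \cite{Vin,Olv}. Finding the characteristics of a given order is a linear problem on a finite jet space. The difficulty is to know at which order to stop. In two independent variables there may be no such order, as the Korteweg--de Vries equation shows \cite{MGK}. In more variables the hierarchies of the standard integrable equations contain nonlocal terms \cite{MY}. This raises the question whether a truly nonlinear multidimensional system can have an infinite hierarchy of local conservation laws at all.

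The known general bounds come from the symbol. Igonin \cite{Igo} found a condition on the symbol that is necessary for the existence of conservation laws of high order, and bounded the order when it fails. Such a test cannot work for a scalar equation whose symbol is taken with respect to all the variables, or for a scalar evolution equation of odd order. In both cases the linear equation with the same symbol has conservation laws of arbitrarily high order. Anco, Bluman and Wolf \cite{ABW} deduced linearizability from a family of conservation laws parametrized by all solutions of a linear system. Classifications at all orders are also known for particular equations; a recent example is \cite{She}.

We answer the question for all systems with a nondegenerate symbol (see Theorem \ref{thm-bound}). The proof uses a single obstruction to linearizability, formed from the second derivatives of the equations (Theorem \ref{thm-criterion}). A conservation law of high order, paired with this obstruction, gives a three-term functional equation on the variety of resonant triples of characteristic covectors. The main step is to show that its solutions have bounded degree. The same obstruction rules out multidimensional substitutions of Cole--Hopf type (Theorem \ref{thm-substitution}). We make no claim about systems with reducible or multiple characteristics, such as the Euler and Einstein equations.

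Several ideas used below have earlier sources. Zakharov and Schulman \cite{ZS} showed that an additional integral of a translation-invariant Hamiltonian wave system imposes a functional equation on its resonant manifold. Divisibility of multilinear symbols is the basis of the symbolic method in two variables \cite{SW}. Our obstruction is the Atiyah--Molino class \cite{Ati,Mol} of the Cartan distribution. The passage from total divergences to a Koszul complex is the method of \cite{BG}. The last step of the degree estimate is the logarithmic derivative argument behind the $abc$ theorem for function fields \cite{Mas}.

\section{Nondegenerate systems and their conservation laws.}

\subsection{Preliminaries: contact forms and cosymmetries.}
All functions are smooth and depend on finitely many jet coordinates. All statements are local, and neighborhoods are shrunk without comment.

Let $x=(x^1,\dots,x^n)$ and $u=(u^1,\dots,u^q)$, and write $t=x^1$. Fix an order $m\ge1$. Give $t$ a weight $w\in\{1,m\}$ and the other independent variables weight $1$. The length of a multiindex is $|I|=wI_1+I_2+\dots+I_n$. We call $I$ \emph{internal} if $I_1<m/w$. We consider systems
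\begin{equation}\label{eq-system}
F^a:=\partial_t^{\,m/w}u^a-f^a=0,\qquad a=1,\dots,q,
\end{equation}
where $f^a$ depends on $x$ and on the internal derivatives $u^b_I$ with $|I|\le m$. For $w=1$ this is the Cauchy--Kovalevskaya form, which any determined system of order $m$ with a noncharacteristic covector assumes locally. For $w=m$ it is an evolution system.

The infinite prolongation $\E$ of (\ref{eq-system}) has coordinates $x$ and $u^a_I$, with $I$ internal. The total derivatives $D_i$ span its Cartan distribution. Let $M$ be the module of contact $1$-forms on $\E$. Put $\delta g=dg-(D_ig)\,dx^i$ and $\theta^a_I=\delta u^a_I$. The internal $\theta^a_I$ form a basis of $M$, and those with $|I|\le k$ span a submodule $M_k$. The $D_i$ act on $M$ as Lie derivatives, and they commute with $\delta$. Tensor products are taken over the ring of functions. We filter $M^{\otimes j}$ by total degree and let $D_i$ act on it by the Leibniz rule.

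Write $F^a_{b,I}=\partial F^a/\partial u^b_I$. The linearization of (\ref{eq-system}) and its adjoint are
$$(\ell\varphi)^a=\sum F^a_{b,I}D_I\varphi^b,\qquad (\ell^*\psi)_b=\sum(-D)_I(F^a_{b,I}\psi_a).$$
They act on $q$-tuples of functions and on $q$-tuples of tensors. All relations among the $\theta^a_I$ are generated by $\ell\theta=0$ and its total derivatives.

\begin{dfn}
A \emph{cosymmetry} is a $q$-tuple $\psi$ of functions on $\E$ with $\ell^*\psi=0$. It has \emph{order greater than $k$ at} $z\in\E$ if $\partial\psi/\partial u^b_I\ne0$ at $z$ for some $b$ and some internal $I$ with $|I|>k$.
\end{dfn}

The characteristic of a conservation law is a cosymmetry, and it determines the law locally up to a trivial one \cite{Vin,Olv}. By the order of a conservation law we mean the order of its characteristic.

\subsection{The bound on the order.}
The symbol of (\ref{eq-system}) at a point, its determinant and its complex characteristic variety are
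$$P^a_b(\xi)=\sum_{|I|=m}F^a_{b,I}\xi^I,\qquad p=\det P,\qquad C=\{p=0\}\subset\C^n .$$
The words \emph{homogeneous} and \emph{scaling} refer to the weights chosen above. Thus $p$ is homogeneous of degree $d=mq$.

\medskip
\noindent{\bf The Main Assumptions.} We assume that $n\ge3$ and that one of the following holds at the points under consideration.
\begin{itemize}
\item[\bf (A)] $w=1$, $d\ge2$, and $p$ is irreducible over $\C$. If $q>1$, the singular locus of $C$ has dimension at most $n-3$.
\item[\bf (B)] $w=m\ge2$ and $q=1$, so that $\xi=(\tau,\xi')$ and $p=\tau-\omega(\xi')$. The form $\omega$ is nonzero and squarefree.
\end{itemize}
Such a system is called \emph{nondegenerate}. Both conditions are open.

\begin{ex}
A scalar second order equation satisfies (A) exactly when its symbol has rank at least three. For any $n\ge3$ and $mq\ge2$ a generic symbol satisfies (A). This follows from Bertini's theorem, since the matrices of corank at least two have codimension four.
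\end{ex}

\begin{ex}\label{ex-ZK}
The generalized Zakharov--Kuznetsov equation
$$u_t=u_{xxx}+u_{xyy}+g(u)u_x$$
satisfies (B), with $\omega=\xi_x(\xi_x^2+\xi_y^2)$.
\end{ex}

\begin{dfn}
The system is \emph{linearizable near} $z$ if a local transformation takes it to a linear, possibly inhomogeneous, system of the form (\ref{eq-system}). The transformation is a contact transformation if $q=1$ and a point transformation if $q>1$. In case (B) it preserves $t$.
\end{dfn}

\begin{maintheorem}\label{thm-bound}
There is a number $k_0=k_0(n,m,q)$ with the following property. If a nondegenerate system has a cosymmetry of order greater than $k_0$ at a point $z$, then it is linearizable near $z$. In particular, all local conservation laws of a nowhere linearizable nondegenerate system have order at most $k_0$.
\end{maintheorem}

The proof is given in Section \ref{sec-bound}. We do not try to optimize $k_0$. Some assumption on the symbol is necessary: the sine-Gordon and Korteweg--de Vries equations keep their hierarchies when a dummy third variable is added.

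\subsection{The obstruction to linearizability.}
The Hessian of the system is the $q$-tuple of symmetric tensors
$$H^a=\sum\frac{\partial^2F^a}{\partial u^b_I\,\partial u^c_J}\;\theta^b_I\otimes\theta^c_J\ \in M_m\otimes M_m .$$

\begin{maintheorem}\label{thm-criterion}
A nondegenerate system is linearizable near $z$ if and only if the equation
\begin{equation}\label{eq-gamma}
H+\ell\gamma=0
\end{equation}
has a solution $\gamma\in(M\otimes M)^q$ near $z$.
\end{maintheorem}

This is proved in Section \ref{sec-connection}. Deciding whether (\ref{eq-gamma}) is solvable requires no integration (see Lemma \ref{lemma-normal}).

\subsection{Differential substitutions.}
Let $\E'$ and $\E$ be nondegenerate systems, both of type (A), or both of type (B) and of the same order. A \emph{differential substitution} is a smooth map $\Phi$ from an open subset of $\E'$ to $\E$ with two properties. It maps Cartan planes isomorphically onto Cartan planes, and its composition with the projection of $\E$ to each finite prolongation is a submersion. In case (B) we also require $\Phi^*t=t$. The map may have any order and need not be invertible.

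\begin{maintheorem}\label{thm-substitution}
If $\E'$ is linear, then $\E$ is linearizable near every point of the image of $\Phi$.
\end{maintheorem}

The proof is given in Section \ref{sec-substitution}. For $n=2$ the Cole--Hopf substitution shows that the statement is false.

\section{Symbols and the resonance variety.}

Fix a point of $\E$ and complexify all fibres there. The fibre of $\gr M$ is the graded $\C[\xi]$-module $N$ with generators $e^1,\dots,e^q$ and relations $P^a_b(\xi)e^b=0$. By Cramer's rule $N$ is a module over the domain $R=\C[\xi]/(p)$. The fibre of $\gr M^{\otimes j}$ is $N^{\otimes j}$, the tensor power over $\C$. We denote by $\xi_1,\dots,\xi_j\in\C^n$ the covectors that belong to its factors. Then $\ell$ acts on $(N^{\otimes j})^q$ as the matrix $P(\xi_1+\dots+\xi_j)$. For the facts about Cohen--Macaulay modules used below see \cite[Chapters 1, 2]{BH}.

\begin{lemma}\label{lemma-N}
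The module $N^{\otimes j}$ is Cohen--Macaulay of dimension $j(n-1)$ and torsion-free over $R^{\otimes j}$. Some column $v$ of the adjugate matrix $\adj P$ is nonzero on $C$. The map $e^b\mapsto v^b$ embeds $N$ in $R$, and it is an isomorphism where $v\ne0$.
\end{lemma}

\begin{proof}
Let $R_0$ be the polynomial ring in the last $n-1$ components of $\xi$. By (\ref{eq-system}), both $N$ and $R$ are free of finite rank over $R_0$. So $N^{\otimes j}$ is Cohen--Macaulay. It is torsion-free because every nonzero element of the domain $R^{\otimes j}$ divides a nonzero element of $R_0^{\otimes j}$.

At a smooth point of $C$ we have $\adj P\ne0$, since $dp=\operatorname{tr}(\adj P\,dP)$. Where $v\ne0$ the matrix $P$ has corank one, so there $N$ is locally cyclic and maps onto $R$. The remaining claims follow.
\end{proof}

The \emph{resonance variety} is
$$X=\{(\xi_1,\xi_2)\in C\times C:\ \xi_1+\xi_2\in C\}.$$
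The next lemma is false for $n=2$.

\begin{lemma}\label{lemma-X}
The variety $X$ has pure dimension $2n-3$. Each of $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ maps each irreducible component of $X$ dominantly to $C$. In case (B) the variety $X$ is irreducible.
\end{lemma}

\begin{proof}
The translations that preserve $C$ form a linear subspace $V$, along which $p$ is constant. We have $\dim V\le n-3$. Indeed, otherwise $p$ would be a binary form in case (A), and $\omega$ would be a power of a linear form in case (B).

For $\xi\notin V$ the set $C\cap(C-\xi)$ has dimension at most $n-2$. Hence $X$ is a proper hypersurface in $C\times C$, of pure dimension $2n-3$. Its part over $V$ has dimension at most $2n-4$ and contains no component. So the general fibres of $\xi_1$ on a component have dimension at most $n-2$, and the image is dense in $C$. The same holds for $\xi_2$. It holds for $\xi_1+\xi_2$ as well, because the $\zeta$ with $\zeta-C=C$ form at most one coset of $V$.

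In case (B), $X$ is defined by the form $\omega(\xi'+\eta')-\omega(\xi')-\omega(\eta')$. Its part of lowest degree in $\eta'$ is $d\omega_{\xi'}(\eta')$. This part is irreducible, since the partial derivatives of a squarefree form have no common factor. In any factorization into two forms, one factor therefore has a nonzero constant term, and is constant.
\end{proof}

Let $Q$ be the cokernel of $P(\xi_1+\xi_2)$ on $(N\otimes N)^q$.

\begin{lemma}\label{lemma-normal}
{\rm(i)} Let $j\ge2$ and $\mu\in(M^{\otimes j})^q$. If $\ell\mu$ has degree at most $r$ on an open set, then $\mu$ has degree at most $r-m$ there. In particular, $\ell$ is injective on $(M^{\otimes j})^q$.

{\rm(ii)} A nonzero element of $Q$ remains nonzero after localization at the generic point of some component of $X$.

{\rm(iii)} There is a symmetric $\gamma\in(M\otimes M)^q$ of degree at most $m$ such that $K=H+\ell\gamma$ has the following property. If $K$ has degree at most $r$ near a point, and its symbol $h$ of degree $r$ is nonzero at that point, then the class of $h$ in $Q$ is nonzero.
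\end{lemma}

\begin{proof}
By Lemma \ref{lemma-X}, $p(\xi_1+\dots+\xi_j)$ is nonzero on $C^j$. By Lemma \ref{lemma-N} the symbol of $\ell$ is then injective at every point. This gives (i). It also shows that $Q$ has depth at least $2n-3$. As $Q$ is supported on $X$, it is Cohen--Macaulay and has no embedded primes. This gives (ii).

For (iii), consider the symbol of $\ell$ on symmetric tensors. In each degree it is an injective map of vector bundles, so we can choose a complement to its image. Starting in degree $2m$ and going down, subtract from $H$ elements of the image of $\ell$ until each homogeneous component, in the basis of internal $\theta_I^a$, lies in the chosen complement. A symmetric element in the image of $P(\xi_1+\xi_2)$ is the image of a symmetric element, so the result has the stated property.
\end{proof}

An expression $\sum D_i\mu^i$ is called a \emph{divergence}. We write $\equiv$ for equality modulo divergences.

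\begin{lemma}\label{lemma-div}
Suppose that $C=-C$ at all points of an open set. If a divergence in $M^{\otimes3}$ has degree at most $r$ there, then its symbol of degree $r$ lies in $(\xi_1+\xi_2+\xi_3)N^{\otimes3}$ at each point.
\end{lemma}

\begin{proof}
The $n$ components of $\xi_1+\xi_2+\xi_3$ cut out a copy of $X$ in $C^3$, which has codimension $n$. So they form a regular sequence on $N^{\otimes 3}$. In each degree their Koszul complex is a complex of vector bundles that is pointwise exact except at its last term. It is therefore exact on local sections at the same terms.

Suppose that some terms of $\sum D_i\mu^i$ have degree greater than $r$. By exactness we can lower the top degree by replacing $\mu^i$ with $\mu^i-\sum_jD_j\mu^{ij}$, where $\mu^{ij}=-\mu^{ji}$. This does not change the sum. After finitely many steps all terms have degree at most $r$.
\end{proof}

\section{Flat connections and the proof of Theorem \ref{thm-criterion}.}\label{sec-connection}

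A \emph{projectable connection} is an additive map $\nabla:M\to M\otimes M$ that commutes with the $D_i$ and satisfies $\nabla(g\mu)=\delta g\otimes\mu+g\nabla\mu$. It is determined by $\gamma=\nabla\theta$. Since $\nabla(\ell\theta)=H+\ell\gamma$, projectable connections correspond exactly to solutions of (\ref{eq-gamma}).

The operator $\hat\nabla=dx^i\otimes D_i+\nabla$ is an ordinary connection on $M$. Along the Cartan distribution it is the Lie derivative. The condition that $\nabla$ commute with the $D_i$ says that the curvature of $\hat\nabla$ is annihilated by Cartan vectors. Neither property refers to the coordinates $x$. Therefore, if $y^1,\dots,y^n$ are any functions independent on the Cartan planes and $D'_i$ are the dual total derivatives, then $\hat\nabla-dy^i\otimes D'_i$ is projectable with respect to $y$.

A linear system has $H=0$, and so it carries a projectable connection. By the last remark, so does every linearizable system. This proves one half of Theorem \ref{thm-criterion}. From now on let $\gamma$ solve (\ref{eq-gamma}).

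\begin{lemma}\label{lemma-flat}
The tensors $\gamma^a$ are symmetric, and $\hat\nabla$ is flat.
\end{lemma}

\begin{proof}
The skew part of $\gamma$ is annihilated by $\ell$, so it vanishes by Lemma \ref{lemma-normal}(i). The curvature is a map $\Omega:M\to\Lambda^2M\otimes M$ that is linear over functions. It is built from $\nabla$ and $\delta$, so it commutes with the $D_i$. Hence $\ell(\Omega\theta)=0$, and $\Omega=0$ by the same lemma.
\end{proof}

\begin{lemma}\label{lemma-first-order}
There are forms $\chi^i,\pi^a_b\in M_1$ such that
$$\gamma^a=\chi^i\otimes D_i\theta^a+\pi^a_b\otimes\theta^b .$$
In case (B), $\chi^1=0$. If $q>1$, then $\chi^i\in M_0$.
\end{lemma}

\begin{proof}
Let $j$ be minimal with $\gamma\in(M_j\otimes M)^q$, and suppose that $j\ge2$. Let $l$ be minimal such that the image of $\gamma$ in $(\gr_jM\otimes M)^q$ lies in $(\gr_jM\otimes M_l)^q$. Let $\bar\gamma$ be its image in $(\gr_jM\otimes\gr_lM)^q$.

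Apply to (\ref{eq-gamma}) a total differential operator with symbol $\adj P$. We obtain
$$(p(D)+\ell_1)\gamma\in(M_d\otimes M)^q,$$
where $\ell_1$ has order at most $d-1$. Since $pN=0$, the operator $p(D)$ maps $M_k$ into $M_{k+d-1}$. Expand the left side by the Leibniz rule and reduce modulo $M_{j+d-2}\otimes M+M_{j+d-1}\otimes M_l$. The only surviving terms are those of $p(D)$ in which exactly one derivative, of weight one, falls on the second factor. Thus at every point
$$\Big(\sum_{i\text{ of weight }1}(\partial_ip)(\xi_1)\,(\xi_2)_i\Big)\,\bar\gamma=0 .$$
The factor is nonzero on $C\times C$, so $\bar\gamma=0$ everywhere by Lemma \ref{lemma-N}. This is a contradiction. By symmetry, $\gamma\in(M_1\otimes M_1)^q$.

Let $\gamma_1$ be the image of $\gamma$ in $(\gr_1M\otimes M_1)^q$. The terms of (\ref{eq-gamma}) of degree $m+1$ in the first factor give $P(\xi_1)\gamma_1=0$. So each coefficient of $\gamma_1$ with respect to a basis of $M_1$ defines an endomorphism of $N$ of degree one. Such an endomorphism is multiplication by a unique linear form of weight one. For $q=1$ this is clear. For $q>1$ the ring $R$ is normal by Serre's criterion and $N$ is torsion-free of rank one, so $\operatorname{End}N=R$. Hence $\gamma^a=D_i\theta^a\otimes\chi^i$ modulo $M_0\otimes M_1$, and the symmetry of $\gamma$ gives the stated formula.

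Finally, let $q>1$, and let $\bar\chi^i\in N_1\subset R$ be the symbols of the $\chi^i$. Put $G(\xi,\eta)=\sum(\xi)_i\bar\chi^i(\eta)$. The symmetry of $\gamma$ gives $v^a(\xi)G(\xi,\eta)=v^a(\eta)G(\eta,\xi)$ on $C\times C$. If $G\ne0$, the $v^a$ are constant multiples of each other. This is impossible, since the $e^a$ are linearly independent. So $G=0$ and $\bar\chi^i=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-criterion}.}
It remains to construct the linearizing transformation. Put $\varphi^i=dx^i+\chi^i$, so that
$$\hat\nabla\theta^a=\varphi^i\otimes D_i\theta^a+\pi^a_b\otimes\theta^b .$$
Modulo the algebraic ideal generated by the $\varphi^i$, flatness reads
$$d\varphi^i\otimes D_i\theta^a+(d\pi-\pi\wedge\pi)^a_b\otimes\theta^b=0 .$$
For a fixed $a$, the forms $D_i\theta^a$ with $i$ of weight one are independent modulo $M_0$, because $N$ is torsion-free. In case (B) we also have $d\varphi^1=0$. Therefore $d\varphi^i$ and $d\pi-\pi\wedge\pi$ lie in the ideal.

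These forms live on a finite prolongation, where we apply the Frobenius theorem twice. First we obtain functions $y^i$ whose differentials span the same system as the $\varphi^i$. We choose them with $dy^i=\varphi^i$ at $z$, and with $y^1=t$ in case (B). Next we obtain an invertible matrix $Z$ with $dZ+Z\pi=0$ modulo $dy$. The forms $\vartheta=Z\theta$ then satisfy $\hat\nabla\vartheta=dy^i\otimes D'_i\vartheta$.

Since $\gamma$ is symmetric, the alternation of $\hat\nabla\vartheta$ is $d\vartheta$. So $d\vartheta=0$ modulo $dy$. By the Poincar\'e lemma with parameters there are functions $U^a$ with
\begin{equation}\label{eq-contact}
\vartheta^a=dU^a-U^a_i\,dy^i .
\end{equation}
As $\vartheta^a$ is a contact form, $U^a_i=D'_iU^a$. Put $U_I=D'_IU$, $\vartheta_I=D'_I\vartheta$ and $\delta'=d-dy^i D'_i$. Then $\vartheta_I=\delta'U_I$. The connection $\nabla'=\hat\nabla-dy^i\otimes D'_i$ annihilates $\vartheta$ and commutes with the $D'_i$, so it annihilates every $\vartheta_I$.

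The $\vartheta^b_I$ with $I$ internal and $|I|\le m$ form a basis of $M_m$ near $z$. For $J=(m/w,0,\dots,0)$ write $\vartheta^a_J=\sum c^{aI}_b\vartheta^b_I$ in this basis. Applying $\nabla'$ gives $\delta'c^{aI}_b=0$, so the coefficients depend only on $y$. Then $\delta'$ also annihilates $U^a_J-\sum c^{aI}_bU^b_I$. Therefore on $\E$
\begin{equation}\label{eq-linear}
U^a_J=\sum c^{aI}_b(y)\,U^b_I+c^a(y).
\end{equation}

If $q>1$, then $dy$ and $dU$ span the same space as $dx$ and $\theta$. So $(y,U)$ is a point transformation. If $q=1$, the differentials of $y$, $U$ and the $U_i$ of weight one form a basis of the span of $dx$ and $M_1$. These functions thus depend only on first order jets, and by (\ref{eq-contact}) they define a contact transformation. In case (B) it is a contact transformation in the spatial variables with parameter $t$. Its prolongation maps (\ref{eq-system}) into (\ref{eq-linear}). It does so locally onto, since both systems have codimension $q$. \qed

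\begin{ex}\label{ex-ZK2}
In Example \ref{ex-ZK},
$$H=-g'(u)(\theta\otimes\theta_x+\theta_x\otimes\theta)-g''(u)u_x\,\theta\otimes\theta .$$
Its degree is less than $m=3$. By Lemma \ref{lemma-normal}(i), equation (\ref{eq-gamma}) has no solution where $g'\ne0$, and we may take $K=H$.
\end{ex}

\section{A three-term equation on the resonance variety.}

In this section $C=-C$. We regard $X$ as the set of triples in $C^3$ with $\xi_1+\xi_2+\xi_3=0$. In case (B) the order $m$ is now odd. So in both cases a homogeneous polynomial is even or odd.

A number is called \emph{bounded} if it has an upper bound that depends only on $n$, $m$, $q$ and on the number $b$ below. We use the following consequences of B\'ezout's theorem \cite[\S12.3]{Ful}. The components of an algebraic set defined by equations of bounded degree, in a bounded number of variables, have bounded degree. A polynomial of bounded degree that is nonzero on such a component vanishes to bounded order along any divisor meeting its smooth locus. On the smooth complete model of a curve of bounded degree, the genus is bounded. So is the number of zeros and poles of a nonzero quotient of polynomials of bounded degree.

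\begin{prop}\label{prop-three}
Let $W$ be a component of $X$, and let $\sigma$ be a homogeneous polynomial of degree $k$ that is nonzero on $C$. Let $\beta_1,\beta_2,\beta_3$ be homogeneous polynomials of degree at most $b$, not all zero on $W$. If
\begin{equation}\label{eq-three}
\sigma(\xi_1)\beta_1+\sigma(\xi_2)\beta_2+\sigma(\xi_3)\beta_3=0\quad\text{on }W,
\end{equation}
then $k$ is bounded.
\end{prop}

\begin{proof}
\emph{Step 1. Components swept out by linear subspaces.} Suppose that we are in case (A), and that the span of $\xi_1,\xi_2$ lies in $C$ at the general point of $W$. The pairs with this property form a closed $GL_2$-invariant subset of $X$, so $W$ is $GL_2$-invariant.

Choose a pair $(\xi,\eta)\in W$ at which $\sigma(\xi)$ and some $\beta_i$ are nonzero. Substitute $\xi_1=s\xi$ and $\xi_2=\xi+\varepsilon(\eta-\xi)$. The $\beta_i$ become polynomials in $s,\varepsilon$, not all zero. The lowest power of $\varepsilon$ that occurs in them gives
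$$s^kb_1(s)+b_2(s)+(-1-s)^kb_3(s)=0,$$
where the $b_i$ have degree at most $b$ and are not all zero. Assume $k>b$ and differentiate $b+1$ times. We get
$$s^{k-b-1}\tilde b_1+(1+s)^{k-b-1}\tilde b_3=0,$$
where $\tilde b_1,\tilde b_3$ have degree at most $b$ and are not both zero. Hence $k\le2b+1$.

\smallskip
\emph{Step 2. Reduction to $n=3$.} We show that in all other cases we may assume that $n=3$ and that $W$ is invariant under permutations of the $\xi_i$.

In case (A), the general point of $W$ now spans a plane not contained in $C$, and $d\ge3$. Such a plane carries finitely many resonant triples that span it, up to a common factor. Since $\dim W-1=2n-4$, the plane is a general point of the Grassmannian. On a general three-dimensional space containing it, $p$ defines an irreducible projective plane curve, by Bertini's theorem. The monodromy group of the general line section of an irreducible plane curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}. So the resonant triples with distinct directions on transversal lines form an irreducible symmetric threefold. It passes through the chosen general point of $W$, and therefore lies in $W$. We replace $W$ by its closure.

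In case (B), $W=X$. Restrict $\xi'$ to a general plane, on which $\omega$ is again squarefree. By the proof of Lemma \ref{lemma-X}, the new resonance variety is an irreducible threefold. Its equation is not $\det(\xi',\eta')=0$, because $d\omega_{\xi'}(\xi')=m\omega\ne0$. So its general point spans the plane, and by a dimension count these threefolds are dense in $X$.

In both cases $\sigma$ and some $\beta_i$ remain nonzero after the restriction.

\smallskip
\emph{Step 3. Triples with one small covector.} Let $\lambda,s$ be general linear coordinates of weight one on $\C^3$. Let $Y$ be the irreducible curve $C\cap\{\lambda=1\}$, and let $\mathbf e(\xi)$ be the vector field that generates scaling. Let $\kappa$ be the multiplicity of $p$ at the origin; it is $d$ in case (A) and $1$ in case (B). Consider the following polynomial equations for $(\xi,\eta,\varepsilon)\in\C^7$:
\begin{equation}\label{eq-T}
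\lambda(\xi)=\lambda(\eta)=1,\quad p(\xi)=0,\quad
\frac{p(\varepsilon\eta)}{\varepsilon^{\kappa}}=0,\quad
\frac{p(\xi+\varepsilon\eta)-p(\xi)}{\varepsilon}=0 .
\end{equation}
Here $\varepsilon\eta$ is the ordinary scalar multiple. Let $\Delta$ be their Jacobian with respect to the five variables other than $s=s(\xi)$ and $\varepsilon$. Call a solution with $\varepsilon=0$ \emph{regular} if $\Delta\ne0$ and $\eta$ is not proportional to $\mathbf e(\xi)$. At a regular solution $(s,\varepsilon)$ are local coordinates, and $\eta,\mathbf e(\xi)$ form a basis of $T_\xi C$.

There is a regular solution over a general $\xi\in Y$. In case (A), the tangent line at $\xi$ meets $Y$ transversally in $d-2\ge1$ further points, and we take one of them as $\eta$. In case (B), we take $\eta=(0,\eta')$ with $d\omega_{\xi'}(\eta')=0$.

Let $T$ be the irreducible surface defined by (\ref{eq-T}) through a regular solution. Let $E$ be the irreducible curve in $T\cap\{\varepsilon=0\}$ through that solution. Put
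$$\xi_1=\xi,\qquad \xi_2=-\xi-\varepsilon\eta,\qquad \xi_3=\varepsilon\eta .$$
This maps $T$ into $W$, and the scalings of the image are dense in $W$. The functions $\sigma(\xi_1)$ and $\sigma(\xi_2)$ are nonzero on $E$. The function $\sigma(\xi_3)$ is divisible by $\varepsilon^{k'}$, where $k'=\lceil k/m\rceil$. Each $\beta_i$ that is nonzero on $W$ has a bounded order $\nu_i$ along $E$.

If $\beta_2=0$ on $W$, then $\beta_1\ne0$, and (\ref{eq-three}) gives $k'\le\nu_1$. By the symmetry of $W$ we may therefore assume that all three $\beta_i$ are nonzero. We may also assume that $k'\ge\nu_i+2$ for all $i$. Then (\ref{eq-three}) forces $\nu_1=\nu_2$.

\smallskip
\emph{Step 4. The polynomial $\sigma$ has few distinct zeros.} Call a regular point of $E$ \emph{good} if each $\beta_i$ is $\varepsilon^{\nu_i}$ times a unit near it. By Cramer's rule $\Delta\,\partial_\varepsilon$ is a polynomial vector field of bounded degree on $T$. A point of $E$ that is not good is a zero of $\Delta$, of a fixed nonzero minor of $(\eta,\mathbf e)$, or of one of the functions $(\Delta\,\partial_\varepsilon)^{\nu_i}\beta_i$. None of these vanishes identically on $E$. So the number of such points is bounded.

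Near a good point, divide (\ref{eq-three}) by $\beta_2$. Since $\sigma$ is even or odd, we obtain
$$\sigma(\xi+\varepsilon\eta)=g(s,\varepsilon)\,\sigma(\xi)+O(\varepsilon^2)$$
with $g$ holomorphic. Along $E$ this gives $d\sigma_\xi(\eta)=g_\varepsilon(s,0)\sigma(\xi)$. Also $d\sigma_\xi(\mathbf e)=k\sigma(\xi)$. Since $\eta$ and $\mathbf e$ span $T_\xi C$, the function $\sigma(\xi(s))$ satisfies a homogeneous linear first order ODE with a holomorphic coefficient. It is not identically zero, so it does not vanish at the good point.

The complete model of $E$ maps onto that of $Y$. It follows that $\sigma|_Y$ has a bounded number of distinct zeros and poles on the complete model of $Y$, whatever their multiplicities.

\smallskip
\emph{Step 5. The logarithmic derivative.} Take a general good point $o$. Let $\Gamma$ be the smooth complete model of the component of $T\cap\{s=s(o)\}$ through $o$. Its genus $g_\Gamma$ is bounded, and $\xi_1$ is constant on it. Consider on $\Gamma$ the function
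$$\phi=-\frac{\sigma(\xi_2)\beta_2}{\sigma(\xi_1)\beta_1}
=1+\frac{\sigma(\xi_3)\beta_3}{\sigma(\xi_1)\beta_1}.$$
We have $\sigma(\xi_2)=\lambda(\xi_2)^k\sigma(\bar\xi_2)$, where $\bar\xi_2\in Y$ is the rescaled point. The map $\bar\xi_2$ has bounded degree. By Step 4 and the first expression, the number $n_\phi$ of distinct zeros and poles of $\phi$ is bounded.

By the second expression, $\phi-1$ is not identically zero and vanishes at $o$ to order at least $k'-\nu_1$. The nonzero differential $d\phi/\phi$ has exactly $n_\phi$ poles, all simple, and its divisor has degree $2g_\Gamma-2$. Therefore
$$k'-\nu_1-1\le 2g_\Gamma-2+n_\phi ,$$
and $k$ is bounded.
\end{proof}

We need this statement for modules, and without assuming that the resonance scheme is reduced. For $S\in N^q$ and a symmetric $h\in(N\otimes N)^q$, let $\langle S,h\rangle_i\in N^{\otimes3}$ be the sum over $a$ of the tensors with $S_a$ in the $i$-th factor and $h^a$ in the other two. We use the same notation for tensors in $M$.

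\begin{prop}\label{prop-symbol}
There is a number $k_1(n,m,q)$ with the following property. Let $h\in(N\otimes N)^q$ be symmetric and homogeneous of degree at most $2m$, with nonzero class in $Q$. Let $S\in N^q$ be nonzero and homogeneous of degree $k$, with $\sum_aP^a_b(-\xi)S_a=0$ for all $b$. If
\begin{equation}\label{eq-symbol}
\sum_{i=1}^3c_i\langle S,h\rangle_i\in(\xi_1+\xi_2+\xi_3)N^{\otimes3}
\end{equation}
for some constants $c_i$, not all zero, then $k\le k_1$.
\end{prop}

\begin{proof}
After a permutation of the factors, $c_3\ne0$. Embed $N$ in $R$ by Lemma \ref{lemma-N}, so that $S$ and $h$ become tuples of polynomials. Choose a row $v^*(\xi)$ of $\adj P(-\xi)$ with an entry $\rho$ that is nonzero on $C$. Both $S$ and $v^*$ are left null vectors of $P(-\xi)$, which has corank one at the general point of $C$. So $\rho S=\sigma v^*$ on $C$, where $\sigma$ is the corresponding entry of $S$. The polynomial $\sigma$ is nonzero on $C$ and homogeneous of degree $k+d-m$.

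For $\{i,j,l\}=\{1,2,3\}$ put
$$\alpha_i=c_i\,\rho(\xi_j)\rho(\xi_l)\;v^*(\xi_i)\cdot h(\xi_j,\xi_l),\qquad \xi_3=-\xi_1-\xi_2 .$$
These are homogeneous polynomials whose degrees are bounded in terms of $m$ and $q$. By (\ref{eq-symbol}),
\begin{equation}\label{eq-modp}
\sum\sigma(\xi_i)\alpha_i\in p(\xi_3)\,(R\otimes R).
\end{equation}

By Lemma \ref{lemma-normal}(ii), $h$ is nonzero in the localization of $Q$ at some component $W$ of $X$. By Lemma \ref{lemma-X}, at the general point of $W$ the $\xi_i$ are smooth points of $C$ at which $v$ and $\rho$ are nonzero. Thus the local ring $\mathcal O$ of $C\times C$ along $W$ is a discrete valuation ring, and $v^*(\xi_3)$ identifies the localization of $Q$ with $\mathcal O/(p(\xi_3))$. So the valuation of $\alpha_3$ is less than that of $p(\xi_3)$. The latter is at most $d^3$ by B\'ezout's theorem.

Let $\nu$ be the least valuation of the $\alpha_i$. The vector fields $(\partial_ip)\partial_j-(\partial_jp)\partial_i$ on the two factors span the tangent space of $C\times C$ at its smooth points. Choose one of them, $\partial$, that is transversal to $W$ at its general point. Apply $\partial^\nu$ to (\ref{eq-modp}) and restrict to $W$. The result is (\ref{eq-three}) with $\beta_i=\partial^\nu\alpha_i$. These polynomials are homogeneous and not all zero on $W$, and their degrees are bounded in terms of $m$ and $q$. Proposition \ref{prop-three} applies.
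\end{proof}

\section{Proof of Theorem \ref{thm-bound}, and computing the conservation laws.}\label{sec-bound}

\begin{lemma}\label{lemma-variation}
Let $\psi$ be a cosymmetry. There are $B',B''\in M^q$ such that $B'+B''=3\,\delta\psi$, both $\ell^*B'$ and $\ell^*B''$ lie in $(M_{2m})^q$, and each of the tensors
$$\langle B',K\rangle_1+\langle B',K\rangle_2+\langle B',K\rangle_3,\qquad
\langle B'',K\rangle_2-\langle B'',K\rangle_3$$
differs by a divergence from a tensor of degree at most $3m$. Here $K$ is the tensor of Lemma \ref{lemma-normal}(iii).
\end{lemma}

\begin{proof}
Let $\F$ be the free module, over the functions on $\E$, with basis $\Theta^b_I=D_I\Theta^b$, where $I$ runs over all multiindices. It maps onto $M$, and the kernel is spanned by the total derivatives of $L^a=(\ell\Theta)^a$. Let $\tilde H^a\in\F\otimes\F$ be given by the same formula as $H^a$. Applying $\delta$ to the coefficients defines maps $\nabla^0:\F^{\otimes j}\to M\otimes\F^{\otimes j}$ that commute with the $D_i$.

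The equation $\ell^*\psi=0$ says that $\psi_aL^a\equiv0$. Applying $\nabla^0$ gives
$$\delta\psi_a\otimes L^a+\psi_a\tilde H^a\equiv0\quad\text{in }M\otimes\F .$$
Lift $\delta\psi_a$ to $\Psi_a\in\F$. After integration by parts, any element of the kernel of $\F\otimes\F\to M\otimes\F$ has $L^a$ in its first factor. So for some $\Psi'_a\in\F$
\begin{equation}\label{eq-second}
\Psi_a\otimes L^a+L^a\otimes\Psi'_a+\psi_a\tilde H^a\equiv0\quad\text{in }\F\otimes\F .
\end{equation}

Let $A=\delta\psi$ and $A'$ be the images of $\Psi$ and $\Psi'$ in $M^q$. Project the first factor of (\ref{eq-second}) to $M$, and remove all derivatives from the second factor by integration by parts. This operation annihilates divergences, and it gives $\ell^*A\in(M_{2m})^q$. Exchanging the roles of the factors gives $\ell^*A'\in(M_{2m})^q$.

Now apply $\nabla^0$ to (\ref{eq-second}) and project to $M^{\otimes3}$. The terms that still contain $L^a$ vanish, and $\nabla^0L^a$ projects to $H^a$. We obtain
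$$\langle A,H\rangle_1+\langle A,H\rangle_2+\langle A',H\rangle_3+\psi_aH_3^a\equiv0 .$$
Here $H^a_3$ is the symmetric tensor of third derivatives of $F^a$, which has degree at most $3m$. Put $B'=2A+A'$ and $B''=A-A'$. Summing this relation over cyclic permutations of the factors gives the claim for $B'$, with $H$ in place of $K$. Subtracting from the relation its image under the transposition $(23)$ gives the claim for $B''$, again with $H$.

It remains to pass to $K=H+\ell\gamma$. For $B=B'$ or $B''$ we have $\langle B,\ell\gamma\rangle_i\equiv\langle\ell^*B,\gamma\rangle_i$, and the right side has degree at most $3m$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-bound}.}
Put $k_0=\max(3m,k_1)$, and let $\psi$ have order greater than $k_0$ at $z$. Then one of the tuples $B',B''$ has degree greater than $k_0$ at $z$. Call it $B$. It has this property at every point of a neighborhood of $z$. We claim that $K=0$ on that neighborhood.

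Suppose not. In the open set where $K\ne0$, pass to the open subset where the degree $k$ of $B$ is maximal. In that set, pass to the open subset where the degree $r$ of $K$ is maximal. There the leading symbols $S$ of $B$ and $h$ of $K$ are nowhere zero. By Lemma \ref{lemma-normal}(iii), $h$ has nonzero class in $Q$.

Since $k+m>2m$ and $\ell^*B\in(M_{2m})^q$, we have $\sum_aP^a_b(-\xi)S_a=0$. Hence $p(-\xi)S=0$, so $C=-C$. Since $k+r>3m$, Lemmas \ref{lemma-variation} and \ref{lemma-div} give (\ref{eq-symbol}), with $(c_i)=(1,1,1)$ or $(0,1,-1)$. Proposition \ref{prop-symbol} yields $k\le k_1$, a contradiction.

Thus (\ref{eq-gamma}) holds near $z$, and the system is linearizable by Theorem \ref{thm-criterion}. \qed

\medskip
For a particular system the proof can give a much smaller bound than $k_0$.

\medskip
\noindent{\bf The practical algorithm.}

\noindent{\bf 1.} Reduce the Hessian $H$ to $K$ as in Lemma \ref{lemma-normal}(iii).

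\noindent{\bf 2.} Where $K$ vanishes identically, read off $\chi$ and $\pi$ from $\gamma$. Integrating the Frobenius systems of Section \ref{sec-connection} gives the linearizing transformation.

\noindent{\bf 3.} Where $K$ has degree $r$ and symbol $h\ne0$, find the largest degree of a nonzero solution $S$ of the equations of Proposition \ref{prop-symbol}, for $(c_i)=(1,1,1)$ and $(0,1,-1)$. The maximum of this degree, $m$ and $3m-r$ bounds the order of all cosymmetries.

\noindent{\bf 4.} Solve $\ell^*\psi=0$ on the jet space of that order.

\begin{ex}
Consider Example \ref{ex-ZK2} where $g'\ne0$. Here $r=1$, and $h$ is proportional to the $x$-component of $\xi_1+\xi_2$. So (\ref{eq-symbol}) says that $\sum c_iG(\xi_i)=0$ on $X$, where $G=\xi_xS$ is a binary form of degree $k+1$. Assume $k\ge1$ and let $\xi_3\to0$ as in Step 3.

For $(c_i)=(0,1,-1)$ we get $G=0$. For $(c_i)=(1,1,1)$ we find that $dG$ vanishes on the kernel of $d\omega$. Since $\omega$ is squarefree, $G$ is a constant multiple of a power $\omega^j$. The only relation among the $\omega(\xi_i)$ on $X$ is that their sum is zero, so $j=1$ and $k=2$. Hence all cosymmetries have order at most $3m-r=8$.
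\end{ex}

\section{Differential substitutions and the proof of Theorem \ref{thm-substitution}.}\label{sec-substitution}

We use the functions $\Phi^*x^i$ as independent variables on $\E'$, and denote the dual total derivatives again by $D_i$. This changes the symbols on $\E'$ only by a linear substitution that preserves weights. Let $M'$, $N'$, $C'$ be the objects attached to $\E'$.

Since $\E'$ is linear, $M'$ has a projectable connection $\nabla$, by the beginning of Section \ref{sec-connection}. Applying $\nabla$ to $\ell(\Phi^*\theta)=0$ gives $\Phi^*H+\ell(\nabla\Phi^*\theta)=0$. Consequently
\begin{equation}\label{eq-pull}
\Phi^*K=\ell\mu\quad\text{for some }\mu\in(M'\otimes M')^q .
\end{equation}

Suppose that $K$ is nonzero at some point of the image. Pass to an open subset of $\E'$ on which $K$, evaluated at the image points, has constant degree $r$ and symbol $h\ne0$. Shrink it so that $\Phi^*\theta$ has constant degree $j$ in $M'$. Then $\Phi^*$ maps $M_l$ into $M'_{l+j}$. At each point it induces a nonzero homomorphism $\iota:N\to N'$ of $\C[\xi]$-modules.

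The polynomial $p$ annihilates the image of $\iota$, and $N'$ is torsion-free. So $C'=C$. Both modules have rank one, and therefore $\iota$ is an isomorphism over a dense open subset of $C$. Moreover, $P(\xi_1+\xi_2)$ is injective on $(N'\otimes N')^q$. As in Lemma \ref{lemma-normal}(i), equation (\ref{eq-pull}) implies that $(\iota\otimes\iota)h$ lies in its image.

By Lemma \ref{lemma-X}, $\iota\otimes\iota$ is an isomorphism at the generic point of every component of $X$. So the class of $h$ in $Q$ vanishes at all these points. This contradicts parts (ii) and (iii) of Lemma \ref{lemma-normal}.

Thus $K$ vanishes on the image of $\Phi$. Its coefficients are functions on a finite prolongation of $\E$, to which $\Phi$ maps submersively. Hence $K=0$ near each point of the image, and Theorem \ref{thm-criterion} applies. \qed

\end{document}
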